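\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\w}{\omega}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tchi}{\tilde{\chi}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sd}{\mathsf{d}}
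\newcommand{\ii}{\sqrt{-1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title[First class lifts and $N=2$ SUSY structures]
{First class lifts and $N=2$ supersymmetry\\ of classical $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ragoucy, Song and Suh proved that the $N=0$ and $N=1$ principal classical $W$-algebras of $\sll(n+1|n)$ are $N=2$ supersymmetric Poisson vertex algebras, freely generated by a superconformal vector and primary elements. We give a short proof, for all $n$ and all nonzero levels, with the same generators. It replaces the general formula for the brackets of a $W$-algebra by four explicit elements of degree at most two in the affine algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Supersymmetric (SUSY) vertex algebras and their classical limits, the SUSY Poisson vertex algebras (PVAs), give an algebraic form to the superfields of two-dimensional conformal field theory \cite{Kac98,HK07}. Many examples come from Hamiltonian reduction. An $\osp(1|2)$ subalgebra of a basic Lie superalgebra $\g$ contains an even nilpotent element $F$ and an odd one $f$. The first defines the classical $W$-algebra $\WW^k(\g,F)$, and the second defines the $N=1$ SUSY classical $W$-algebra $\WW^k(\bar\g,f)$ \cite{Suh20}.

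In physics, a second supersymmetry is associated with an embedding of $\sll(2|1)$, and in particular with the principal embedding in $\sll(n+1|n)$ \cite{DRS92,RSS96}. The resulting algebras have been studied through Gelfand--Dickey brackets \cite{FOFR}, zero curvature conditions \cite{GT} and covariant operators \cite{GG}. In the language of PVAs, Ragoucy, Song and Suh \cite{RSS} proved the following for $\g=\sll(n+1|n)$, principal $F$ and $f$, and $k\neq0$.
\begin{itemize}
\item Both $\WW^k(\bar\g,f)$ and $\WW^k(\g,F)$ are $N=2$ SUSY PVAs, with explicit $N=1$ and $N=2$ superconformal vectors.
\item For $N=1$ and for $N=2$, each algebra is freely generated by its superconformal vector and a specified subset of its canonical generators, and this subset consists of primary elements.
\end{itemize}
Their proof starts from the formulas of \cite{Suh20}, which express a bracket of generators as a sum over chains of basis vectors of $\g$. It classifies the chains that can contribute and then cancels the unwanted terms. There has since been progress in the quantum setting. The two principal $W$-algebras are isomorphic \cite{GSS}, and primary $N=2$ multiplets are obtained in \cite{CKLSS} for a universal two-parameter vertex algebra which has them as quotients. These results are not used here.

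The purpose of this paper is to prove the listed statements by a direct computation (Theorems \ref{thm:N1} and \ref{thm:N0}). As a differential algebra, a classical $W$-algebra is the quotient of an affine algebra by an ideal of constraints. Call an element of the affine algebra \emph{first class} if bracketing with it preserves this ideal. The brackets of such an element descend to the $W$-algebra with no correction. We write down one first class element for $\WW^k(\bar\g,f)$ and three for $\WW^k(\g,F)$. The first is verified by a table with three rows and four columns, because the terms needed to make it first class come from powers of the raising operator $e$, and these supercommute with the centralizer of $e$. Its brackets with all the generators turn out to be linear, up to a central term, and they imply both the $N=1$ and the $N=2$ statements.

The principle behind this method is old. It is Dirac's observation that his bracket agrees with the original one on first class quantities; see \cite{LSS} for the description of our algebras as Dirac reductions. The use of the highest weight gauge to obtain primary fields goes back to \cite{BFOFW}. Reading brackets from the transformations that preserve a gauge is Polyakov's soldering procedure \cite{Pol}, whose supersymmetric versions appear in \cite{DRS92,GT}. Our contribution is to solve the gauge condition for the supersymmetry generators in closed form, uniformly in $n$; see \eqref{eq:X} and \eqref{eq:Z}. Beyond their construction, the only fact about $W$-algebras that we quote is Proposition \ref{prop:gauge}, which is needed to define the generators.

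The paper is arranged as follows. Section \ref{sec:rep} describes $\sll(n+1|n)$ as a module over its principal subalgebras, and section \ref{sec:pva} fixes the conventions for SUSY PVAs. Section \ref{sec:W} introduces the $W$-algebras and their first class elements. The main theorems are deduced in section \ref{sec:main} from two propositions on brackets, and section \ref{sec:open} raises two questions. The two propositions are proved in the appendix.

\section{\texorpdfstring{$\sll(n+1|n)$}{sl(n+1|n)} as a module over its principal subalgebras}\label{sec:rep}

Throughout, $\g=\sll(n+1|n)$ with $n\ge1$, and $p(a)$ denotes the parity of $a$. As in \cite{RSS}, the principal $\osp(1|2)$ subalgebra has a basis $E,e,H,f,F$ of $\ad H$-eigenvectors, with eigenvalues $1,\frac12,0,-\frac12,-1$, such that $e,f$ are odd and
\[
[e,e]=2E,\quad [f,f]=-2F,\quad [e,f]=-2H,\quad [F,e]=f,\quad [E,f]=e.
\]
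The principal $\sll(2|1)$ subalgebra has three more basis vectors $\te,U,\tf$. The vectors $-E,\te,H,\tf,-F$ satisfy the same conditions as $E,e,H,f,F$, and
\begin{gather*}
[e,\te]=[f,\tf]=0,\qquad [e,\tf]=[\te,f]=U,\\
[U,e]=\te,\qquad [U,\te]=e,\qquad [U,f]=-\tf,\qquad [U,\tf]=-f.
\end{gather*}
In particular, $U$ commutes with $E$ and $F$. We normalize the invariant form by $(E|F)=1$. Invariance then gives $(f|e)=(\tf|\te)=2$ and $(U|U)=-2$. The $\ad H$-eigenvalue of a vector is called its \emph{degree}, and $\g^a$ denotes $\ker(\ad a)$.

\subsection{The action of \texorpdfstring{$\osp(1|2)$}{osp(1|2)}}

Finite-dimensional $\osp(1|2)$-modules are completely reducible. The irreducible module $R_j$ has a basis $v,fv,\dots,f^{2j}v$, where $v$ has degree $j/2$. The element $e$ kills $v$ and sends every other basis vector to a nonzero multiple of its predecessor. That our embedding is principal means that $\CC^{n+1|n}$ is irreducible, so the matrix $e$ is a single nilpotent Jordan block.

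\begin{proposition}\label{prop:decomp}
We have $\g=R_1\oplus\dots\oplus R_{2n}$, with highest weight vectors
\[
v_{2i}=E^i,\qquad v_{2i-1}=-[\tf,E^i]\qquad(1\le i\le n).
\]
\end{proposition}

\begin{proof}
Let $\Pi$ be the parity operator of $\CC^{n+1|n}$. A homogeneous matrix supercommutes with $e$ if and only if it commutes with $\Pi e$, which is again a single nilpotent Jordan block. So $\g^e$ has the basis $(\Pi e)^j$, $1\le j\le2n$, of degrees $j/2$. This gives the decomposition. Since $e,\te,U$ commute with $E^i\ne0$, we have $[e,v_{2i}]=0$ and $[e,v_{2i-1}]=-[U,E^i]=0$. Finally $v_{2i-1}\neq0$, because $[\te,v_{2i-1}]=2[H,E^i]\ne0$.
\end{proof}

We number the basis of $R_j$ from the bottom:
\[
v_{j,r}=(\ad f)^{2j-r}v_j\quad(0\le r\le 2j),\qquad v_{j,r}=0\quad(r<0).
\]
This vector has degree $(r-j)/2$ and parity $r+j$. Up to the normalization of $v_j$, it is the vector $v_j^{(2j-r)}$ of \cite{RSS}. For example,
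\[
v_{1,0}=-\tf,\quad v_{1,1}=-U,\quad v_{1,2}=-\te,\quad v_{2,0}=-2F,\quad v_{2,1}=f.
\]
The subspaces $\g^f$, $[e,\g]$, $\g^F$, $[E,\g]$ are spanned by the $v_{j,r}$ with $r=0$, $r\ge1$, $r\le1$, $r\ge2$, respectively. Let $a\mapsto a^\sharp$ be the projection onto $\g^f$ along $[e,\g]$, and $a\mapsto a^\natural$ the projection onto $\g^F$ along $[E,\g]$.

By invariance of the form, $[e,\g]=(\g^e)^\perp$ and $[E,\g]=(\g^E)^\perp$. Comparing degrees, we see that a suitable multiple $t_j$ of $v_j$ satisfies
\begin{equation}\label{eq:t}
(v_{l,r}|t_j)=\delta_{l,j}\,\delta_{r,0}.
\end{equation}

\begin{lemma}\label{lem:powers}
We have $[a,e^m]^\sharp=0$ for all $a\in\g$ and $m\geq1$.
\end{lemma}

\begin{proof}
Every $z\in\g^e$ supercommutes with the matrix $e^m$, so $([a,e^m]|z)=(a|[e^m,z])=0$.
\end{proof}

\subsection{The action of \texorpdfstring{$\sll(2|1)$}{sl(2|1)}}

For $1\le i\le n$, put $x^i_r=v_{2i,r}$ and $y^i_r=v_{2i-1,r}$. We omit the superscript when $i$ is fixed.

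\begin{lemma}\label{lem:action}
\leavevmode
\begin{enumerate}
\item The operator $\ad U$ kills $x_{2s}$ and $y_{2s+1}$, and interchanges $x_{2s+1}$ and $y_{2s}$.
\item The only nonzero values of $[\tf,\cdot\,]^\sharp$, $[U,\cdot\,]^\sharp$ and $[\te,\cdot\,]^\sharp$ on basis vectors are
\[
[\tf,y_0]^\sharp=x_0,\qquad[\tf,x_2]^\sharp=-y_0,\qquad[U,x_1]^\sharp=y_0,\qquad[\te,x_0]^\sharp=2i\,y_0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $\ad f$ and $\ad\tf$ anticommute and have opposite squares. Hence the definition of $v_{2i-1}$ gives
\[
[\tf,x_r]=(-1)^{r+1}y_{r-2},\qquad[\tf,y_r]=(-1)^rx_r.
\]
At the top we have $[U,x_{4i}]=0$ and $[U,y_{4i-2}]=[f,E^i]=x_{4i-1}$. Now (1) follows by descending induction from $[U,[f,a]]=[f,[U,a]]-[\tf,a]$. This also proves (2) for $\tf$ and $U$.

Since $\te=[U,e]$, we have $[\te,a]^\sharp=[U,[e,a]]^\sharp$. For a basis vector $a$, this vanishes unless $a=x_0$. In that case $[e,x_0]=2i\,x_1$, because $[f,[e,x_0]]=-2[H,x_0]=2i\,x_0$.
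\end{proof}

\section{Supersymmetric Poisson vertex algebras}\label{sec:pva}

\subsection{Notation}

Let $P$ be a PVA with bracket $\{\cdot\,{}_\lambda\,\cdot\}$. By a \emph{derivation} of $P$ we mean a superderivation of both the product and the bracket which commutes with $\partial$. Each operator $a_{(0)}=\{a_\lambda\,\cdot\}|_{\lambda=0}$ is a derivation. For any derivation $\theta$,
\begin{equation}\label{eq:zero}
[\theta,a_{(0)}]=(\theta a)_{(0)},\qquad(\partial a)_{(0)}=0.
\end{equation}

\begin{definition}
An \emph{$N=1$ SUSY PVA} is a PVA with an odd derivation $D$ such that $D^2=\partial$. An \emph{$N=2$ SUSY PVA} is a PVA with two such derivations $D,\tD$ satisfying $[D,\tD]=0$.
\end{definition}

Take odd variables $\chi,\tchi$ subject to
\[
\chi^2=\tchi^2=-\lambda,\qquad[D,\chi]=[\tD,\tchi]=2\lambda,\qquad[\chi,\tchi]=[D,\tchi]=[\tD,\chi]=0.
\]
Write $\nabla=(\partial,D)$, $\tilde\nabla=(\partial,\tD)$, $\bm\nabla=(\partial,D,\tD)$, and similarly $\Lambda=(\lambda,\chi)$, $\tilde\Lambda=(\lambda,\tchi)$, $\bm\Lambda=(\lambda,\chi,\tchi)$. The superfield brackets are
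\begin{align}
\{a_\Lambda b\}&=\{Da_\lambda b\}+\chi\{a_\lambda b\},\qquad
\{a_{\tilde\Lambda}b\}=\{\tD a_\lambda b\}+\tchi\{a_\lambda b\},\label{eq:N1br}\\
\{a_{\bm\Lambda}b\}&=-\{\tD a_\Lambda b\}+\tchi\{a_\Lambda b\}.\label{eq:N2br}
\end{align}
This is the component form of the notion of $N_K=N$ SUSY PVA in \cite{HK07}; see also \cite[\S3.3]{RSS}. In the superfield axioms, sesquilinearity in the first argument amounts to \eqref{eq:N1br} and \eqref{eq:N2br}, and in the second argument it says that $D$ and $\tD$ are derivations of the $\lambda$-bracket. The coefficients of the other axioms are the PVA axioms. We will use the $N=1$ rules
\begin{equation}\label{eq:rules}
\begin{gathered}
\{a_\Lambda Db\}=(-1)^{p(a)+1}(D+\chi)\{a_\Lambda b\},\qquad
\{b_\Lambda a\}=(-1)^{p(a)p(b)}\{a_{-\Lambda-\nabla}b\},\\
\{a_\Lambda bc\}=\{a_\Lambda b\}c+(-1)^{(p(a)+1)p(b)}b\{a_\Lambda c\}.
\end{gathered}
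\end{equation}

\subsection{Superconformal vectors}

\begin{definition}\label{def:sc}
Let $P$ be a SUSY PVA with $N=1$ or $2$. Denote its odd derivations by $D_s$, its odd variables by $\chi_s$ and its superfield bracket by $\{\cdot\,,\cdot\}$. Put $\mathcal D_\Delta=2\partial+2\Delta\lambda+\sum_s\chi_sD_s$. An element $T$ of parity $N$ is a \emph{superconformal vector of central charge $c$} if:
\begin{enumerate}
\item[(i)] $\{T,T\}=\mathcal D_{2-N/2}\,T+\frac c3\lambda^{3-N}\chi_1\cdots\chi_N$;
\item[(ii)] $P=\bigoplus_\Delta P_\Delta$ with $\Delta$ bounded below, where $P_\Delta$ consists of those $a$ for which the coefficients of $1$, $\lambda$ and each $\chi_s$ in $\{T,a\}-\mathcal D_\Delta a$ vanish.
\end{enumerate}
An element $a$ is \emph{$T$-primary of weight $\Delta$} if $\{T,a\}=\mathcal D_\Delta a$.
\end{definition}

\begin{remark}\label{rem:auto}
The Leibniz rule and sesquilinearity give $P_\Delta P_{\Delta'}\subset P_{\Delta+\Delta'}$ and $D_sP_\Delta\subset P_{\Delta+1/2}$. So (ii) follows from (i) whenever $P$ is generated, under the product and the $D_s$, by $T$ and primary elements of positive weight. This will always be the case below.
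\end{remark}

\section{Poisson brackets of (SUSY) \texorpdfstring{$W$}{W}-algebras}\label{sec:W}

\subsection{The algebras \texorpdfstring{$\WW^k(\g,F)$ and $\WW^k(\bar\g,f)$}{W(g,F) and W(g,f)}}

Let $\bar\g$ be $\g$ with reversed parity. The affine PVA $V^k(\g)=S(\CC[\partial]\otimes\g)$ and the $N=1$ affine PVA $V^k(\bar\g)=S(\CC[\nabla]\otimes\bar\g)$ have the brackets
\[
\{a_\lambda b\}=[a,b]+k\lambda(a|b),\qquad
\{\bar a_\Lambda\bar b\}=(-1)^{p(a)}\big(\overline{[a,b]}+k\chi(a|b)\big).
\]
To treat them together, we put
\[
(V,\se,\sff,\sd,\xi,h)=
\begin{cases}
(V^k(\g),E,F,\partial,\lambda,1)&\text{if }N=0,\\
(V^k(\bar\g),e,f,D,\chi,\frac12)&\text{if }N=1.
\end{cases}
\]
When $N=0$, read $\bar a$ as $a$ and $\Lambda$ as $\lambda$.

Let $\n\subset\g$ be the span of the vectors of positive degree. Let $\rho$ be the differential algebra endomorphism of $V$ that fixes $\bar a$ if $\deg a<h$ and sends it to $(\sff|a)$ if $\deg a\ge h$. The classical $W$-algebra is
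\[
\WW=\{w\in\rho(V)\mid\rho\{\bar b_\Lambda w\}=0\text{ for all }b\in\n\},\qquad
\{w'{}_\Lambda w\}_\WW=\rho\{w'{}_\Lambda w\}.
\]
It is the PVA $\WW^k(\g,F)$ if $N=0$, and the $N=1$ SUSY PVA $\WW^k(\bar\g,f)$ if $N=1$.

Let $\mathcal S\subset V$ be the differential subalgebra generated by the $\bar a$ with $a\in\g^\sff$. Define a homomorphism of differential algebras $\pi:V\to\mathcal S$ by
\[
\pi(\bar a)=\bar a\quad(a\in\g^\sff),\qquad\pi(\bar u)=(\sff|u)\quad(u\in[\se,\g]).
\]
Its kernel is the differential ideal generated by the \emph{constraints} $\check u=\bar u-(\sff|u)$, $u\in[\se,\g]$. Since $\n\subset[\se,\g]$, we have $\pi\rho=\pi$.

\begin{proposition}[\cite{Suh20}]\label{prop:gauge}
The restriction $\pi:\WW\to\mathcal S$ is an isomorphism of differential algebras.
\end{proposition}

The inverse is denoted by $\nu$ if $N=0$ and by $\w$ if $N=1$. The elements $\nu(a)$, $a\in\g^F$, and $\w(\bar a)$, $a\in\g^f$, are the canonical generators used in \cite{RSS}.

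\subsection{First class elements}

For $A,B\in V$, put $\pr AB=\pi\{A_\Lambda B\}$. Elements are taken homogeneous for the parity. By skewsymmetry, $\pr AB=0$ if and only if $\pr BA=0$. Sesquilinearity and the Leibniz rule give
\begin{equation}\label{eq:pairing}
\pr A{\sd B}=\pm(\sd+\xi)\pr AB,\qquad
\pr A{BC}=\pr AB\,\pi(C)\quad\text{if }\pi(B)=0.
\end{equation}
We say that $X\in V$ is \emph{first class}, and that it is a \emph{first class lift} of $\pi(X)$, if
\[
\pr{\bar u}X=0\qquad\text{for all }u\in[\se,\g].
\]
The next lemma is a special case of Dirac reduction \cite{LSS}. We prove it directly, by a leading term argument of the kind used for the uniqueness of generators in \cite{DSKV,Suh20}.

\begin{lemma}\label{lem:lift}
Let $X$ be first class, and let $w\in\WW$ satisfy $\pi(w)=\pi(X)$. Then
\[
\pi\{w'{}_\Lambda w\}_\WW=\pr{\pi(w')}X\qquad\text{for all }w'\in\WW.
\]
\end{lemma}

\begin{proof}
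Let $\{u_\alpha\}$ be the basis of $[\se,\g]$ made of vectors $v_{j,r}$. Any $z\in\ker\pi$ can be written as $z=\sum_{\alpha,r}(\sd^r\check u_\alpha)\,g_{\alpha,r}$ with $g_{\alpha,r}\in V$, and then \eqref{eq:pairing} gives
\begin{equation}\label{eq:z}
\pr Az=\sum_{\alpha,r}\pm\big((\sd+\xi)^r\pr A{\bar u_\alpha}\big)\,\pi(g_{\alpha,r}).
\end{equation}
Taking $A=X$ and $z=w'-\pi(w')$, we get $\pr{w'}X=\pr{\pi(w')}X$. Also $\pi\{w'{}_\Lambda w\}_\WW=\pr{w'}w$, since $\pi\rho=\pi$. So it remains to prove $\pr{w'}z=0$ for $z=X-w$.

For this $z$, call $\alpha$ \emph{active} if $\pi(g_{\alpha,r})\ne0$ for some $r$. Elements of $\WW$ pair to zero with $\bar\n$. By \eqref{eq:z}, it is therefore enough to show that $u_\alpha\in\n$ for every active $\alpha$.

Suppose not, and choose an active $\alpha$ for which $\deg u_\alpha\le0$ is minimal. As $\ad\sff$ is injective on $[\se,\g]$, there is a vector $b$ of degree $h-\deg u_\alpha>0$ with $(b|[\sff,u_\beta])=\delta_{\alpha,\beta}$ for all $\beta$. If $\beta$ is active, then $\deg b+\deg u_\beta\ge h$, and hence
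\[
\pr{\bar b}{\bar u_\beta}=\pm(\sff|[b,u_\beta])=\pm\delta_{\alpha,\beta}.
\]
Since $b\in\n\subset[\se,\g]$, both $X$ and $w$ pair to zero with $\bar b$. Using $(\sd+\xi)^r1=\pm\xi^r$ in \eqref{eq:z}, we obtain
\[
0=\pr{\bar b}z=\sum_r\pm\xi^r\,\pi(g_{\alpha,r}).
\]
The powers of $\xi$ form a basis of $\CC[\Lambda]$, so $\alpha$ is not active. This is a contradiction.
\end{proof}

\section{\texorpdfstring{$N=2$ SUSY structures on $\WW^k(\bar\g,f)$ and $\WW^k(\g,F)$}{N=2 SUSY structures on the two W-algebras}}\label{sec:main}

From now on $k\ne0$. All brackets in this section are those of the $W$-algebras.

\subsection{SUSY structures on \texorpdfstring{$\WW^k(\overline{\sll}(n+1|n),f)$}{W(sl(n+1|n),f)}}

Everything follows from the brackets of the single element $\w(\bar{\tf})$.

\begin{proposition}\label{prop:N1}
For $1\le i\le n$,
\begin{align*}
\{\w(\bar{\tf})_\Lambda\,\w(\bar y^i_0)\}&=-\w(\bar x^i_0)+2k^3\delta_{i,1}\lambda\chi,\\
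\{\w(\bar{\tf})_\Lambda\,\w(\bar x^i_0)\}&=k^2(\partial+2i\lambda+\chi D)\,\w(\bar y^i_0).
\end{align*}
\end{proposition}

\begin{proof}
The computation is in section \ref{app:N1}.
\end{proof}

\begin{theorem}[{\cite[Proposition 5.1 and Theorem 5.2]{RSS}}]\label{thm:N1}
In $\WW^k(\bar\g,f)$, let
\[
J=\frac{\ii}k\,\w(\bar{\tf}),\qquad G=-\frac2{k^2}\,\w(\bar F),
\]
and let $\tD=(DJ)_{(0)}$ be the constant term of $\{J_\Lambda\,\cdot\}$.
\begin{enumerate}
\item $G$ is an $N=1$ superconformal vector. The elements $\w(\bar v_{j,0})$, $j\ne2$, are $G$-primary, and together with $G$ they freely generate $\WW^k(\bar\g,f)$ as a $\CC[\nabla]$-algebra.
\item The derivations $D,\tD$ make $\WW^k(\bar\g,f)$ an $N=2$ SUSY PVA with superconformal vector $J$. The elements $\w(\bar v_{2i-1,0})$, $2\le i\le n$, are $J$-primary, and together with $J$ they freely generate it as a $\CC[\bm\nabla]$-algebra.
\end{enumerate}
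In both cases the central charge is $-6k$.
\end{theorem}

\begin{proof}
Put $w_i=-\frac{\ii}k\,\w(\bar y^i_0)$, so that $w_1=J$. By Proposition \ref{prop:N1}, we have $\tD w_i=-k^{-2}\w(\bar x^i_0)$, in particular $\tD J=-G$, and
\begin{equation}\label{eq:J}
\{J_\Lambda w_i\}=\tD w_i+2k\delta_{i,1}\lambda\chi,\qquad
\{J_\Lambda\tD w_i\}=(\partial+2i\lambda+\chi D)w_i.
\end{equation}
By Proposition \ref{prop:gauge}, the elements $w_i,\tD w_i$ freely generate the algebra over $\CC[\nabla]$. This gives both assertions on generators.

The operator $\tD$ is an odd derivation, and $[D,\tD]=(\partial J)_{(0)}=0$ by \eqref{eq:zero}. The derivation $\tD^2-\partial$ commutes with $D$ and $\tD$, and it kills each $w_i$ by \eqref{eq:J}. Hence it vanishes, and we have an $N=2$ SUSY PVA.

Applying $\tD$ to \eqref{eq:N1br} with $a=J$ gives $\{G_\Lambda b\}=\tD\{J_\Lambda b\}+\{J_\Lambda\tD b\}$. Substituting \eqref{eq:J} here and in \eqref{eq:N2br}, we find
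\begin{align*}
\{G_\Lambda w_i\}&=(2\partial+2i\lambda+\chi D)w_i,\\
\{G_\Lambda\tD w_i\}&=(2\partial+(2i+1)\lambda+\chi D)\tD w_i+2k\delta_{i,1}\lambda^2\chi,\\
\{J_{\bm\Lambda}w_i\}&=(2\partial+2i\lambda+\chi D+\tchi\tD)w_i-2k\delta_{i,1}\lambda\chi\tchi.
\end{align*}
Recall that $w_1=J$ and $\tD w_1=-G$. In view of Remark \ref{rem:auto}, the first two lines prove (1) and the third proves (2).
\end{proof}

\subsection{SUSY structures on \texorpdfstring{$\WW^k(\sll(n+1|n),F)$}{W(sl(n+1|n),F)}}

Give $a\in\g$ the \emph{weight} $1-\deg a$, and give $\partial$ and $\lambda$ weight $1$. The maps $\rho$ and $\pi$ preserve weights, and the bracket lowers them by $1$. Put
\[
L=\frac2k\Big(\nu(F)-\frac14\nu(U)^2\Big).
\]
Part (2) of the next proposition is known; see \cite{DSKV} for Lie algebras and \cite{Park} for superalgebras. We reprove it, as it takes only a few lines.

\begin{proposition}\label{prop:N0}
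Let $a\in\g^F$ have weight $\Delta$, and let $1\le j\le2n$. Then
\begin{enumerate}
\item $\{\nu(U)_\lambda\nu(a)\}=\nu([U,a])+k\lambda(U|a)$,
\item $\{L_\lambda\nu(a)\}=(2\partial+2\Delta\lambda)\nu(a)-k^2\lambda^3(a|E)$,
\item $\{\nu(f)_\lambda\nu(v_{j,1})\}=\nu(v_{j,0})+Q_j+2k^2\delta_{j,2}\lambda^2$,
\end{enumerate}
where $Q_j$ is a sum of products of two elements of $\nu(\g^F)$, independent of $\lambda$, and $Q_2=\frac12\nu(U)^2$.
\end{proposition}

\begin{proof}
The computation is in section \ref{app:N0}.
\end{proof}

\begin{theorem}[{\cite[Theorems 5.4 and 5.5]{RSS}}]\label{thm:N0}
Fix a square root $\kappa$ of $1/k$. In $\WW^k(\g,F)$, let
\[
G=\ii\,\kappa\,\nu(f),\qquad\tG=\kappa\,\nu(\tf),\qquad J=-\ii\,\nu(U).
\]
Then $D=G_{(0)}$ and $\tD=\tG_{(0)}$ make $\WW^k(\g,F)$ an $N=2$ SUSY PVA, and the following hold.
\begin{enumerate}
\item $G$ is an $N=1$ superconformal vector for the $\Lambda$-bracket. The elements $\nu(v_{j,1})$, $j\ne2$, are $G$-primary, and together with $G$ they freely generate $\WW^k(\g,F)$ as a $\CC[\nabla]$-algebra.
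\item $\tG$ is an $N=1$ superconformal vector for the $\tilde\Lambda$-bracket. The elements $\nu(v_{2i-1,0})$, $2\le i\le n$, and $\nu(v_{2i-1,1})$, $1\le i\le n$, are $\tG$-primary, and together with $\tG$ they freely generate $\WW^k(\g,F)$ as a $\CC[\tilde\nabla]$-algebra.
\item $J$ is an $N=2$ superconformal vector. The elements $\nu(v_{2i-1,1})$, $2\le i\le n$, are $J$-primary, and together with $J$ they freely generate $\WW^k(\g,F)$ as a $\CC[\bm\nabla]$-algebra.
\end{enumerate}
In all three cases the central charge is $-6k$.
\end{theorem}

\begin{proof}
Let $\m$ be the ideal spanned by the elements of positive weight. For $A,B$ of the same weight, write $A\sim B$ if $A$ is congruent modulo $\m^2$ to a nonzero multiple of $B$. If each free generator is replaced by an equivalent element, we again get free generators over $\CC[\partial]$, because the substitution is triangular with respect to weight.

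(1) Proposition \ref{prop:N0}(3) with $j=2$ gives $\{G_\lambda G\}=L-2k\lambda^2$. So $DG=L$, and $2D^2=L_{(0)}=2\partial$ by \eqref{eq:zero} and Proposition \ref{prop:N0}(2). Thus $D$ defines an $N=1$ structure, in which $\{G_\Lambda b\}=\{L_\lambda b\}+\chi\{G_\lambda b\}$. Since $(v_{j,1}|E)=0$ by \eqref{eq:t}, the proposition yields
\begin{align*}
\{G_\Lambda G\}&=(2\partial+3\lambda+\chi D)G-2k\lambda^2\chi,\\
\{G_\Lambda\nu(v_{j,1})\}&=(2\partial+(j+1)\lambda+\chi D)\,\nu(v_{j,1})\qquad(j\ne2).
\end{align*}
It also yields $D\nu(v_{j,1})\sim\nu(v_{j,0})$ for all $j$, which gives the free generation.

(2) By Proposition \ref{prop:N0}(1) and Lemma \ref{lem:action}(1), the derivation $\nu(U)_{(0)}$ kills $\nu(x_0)$ and $\nu(y_1)$, and interchanges $\nu(x_1)$ and $\nu(y_0)$. It is therefore diagonalizable with integer eigenvalues. Let $\sigma$ act by $(\ii)^m$ on its eigenspace of eigenvalue $m$. Then $\sigma$ is a PVA automorphism which fixes $\nu(x_0)$ and $\nu(y_1)$, and
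\[
\sigma\nu(x_1)=\ii\,\nu(y_0),\qquad\sigma\nu(y_0)=\ii\,\nu(x_1).
\]
For $i=1$ this gives $\sigma G=\tG$, so $\tD=\sigma D\sigma^{-1}$ and $\tD^2=\partial$. Statement (2) is the image of (1) under $\sigma$.

(3) Proposition \ref{prop:N0}(1) and skewsymmetry give $DJ=\tG$ and $\tD J=-G$. Hence $[D,\tD]=(D\tG)_{(0)}=(\partial J)_{(0)}=0$, and we have an $N=2$ SUSY PVA. Formula \eqref{eq:N2br} becomes
\[
\{J_{\bm\Lambda}b\}=\{G_\Lambda b\}+\tchi\{\tG_\lambda b\}-\chi\tchi\{J_\lambda b\}.
\]
Take for $b$ the element $w_i=\ii\,\nu(y^i_1)$, so that $w_1=J$. By (1) and (2), it is primary of weight $i$ for both $G$ and $\tG$. Moreover $\{J_\lambda w_i\}=2k\delta_{i,1}\lambda$ by Proposition \ref{prop:N0}(1). Therefore
\[
\{J_{\bm\Lambda}w_i\}=(2\partial+2i\lambda+\chi D+\tchi\tD)w_i-2k\delta_{i,1}\lambda\chi\tchi.
\]
Finally, $D$ and $\sigma$ preserve $\m^2$, so that
\[
Dw_i\sim\nu(y^i_0),\qquad\tD w_i=\sigma Dw_i\sim\nu(x^i_1),\qquad D\tD w_i\sim\nu(x^i_0).
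\]
Thus the $w_i$ are free generators over $\CC[\bm\nabla]$. In each of the three cases, Remark \ref{rem:auto} supplies condition (ii) of Definition \ref{def:sc}.
\end{proof}

\begin{remark}
We find the central terms $-2k^3\lambda\chi$ in $\{\w(\bar{\tf})_\Lambda\w(\bar{\tf})\}$ and $2k^2\lambda^2$ in $\{\nu(f)_\lambda\nu(f)\}$. The arXiv text of \cite{RSS} has $2k^3\lambda\chi$ and $-k^2\lambda^2$. The main theorems there do not specify the central charge and are not affected. With our values, all five superconformal vectors have the same central charge.
\end{remark}

\section{Open questions}\label{sec:open}

An $N=2$ structure is expected for every embedding of $\sll(2|1)$ \cite{RSS96,RSS}. The proof of Lemma \ref{lem:lift} does not depend on the embedding being principal. The lift \eqref{eq:X} does, since its correction terms come from powers of $e$. For which other embeddings does $\bar{\tf}$ have a first class lift of degree two?

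Our argument also uses the fact that $\pi$ is a homomorphism of supercommutative algebras, so it does not apply to quantum $W$-algebras. We do not know whether the lifts have quantum analogues that would produce the primary multiplets of \cite{CKLSS} directly.

\appendix

\section{Proofs of the Propositions}

In each case we exhibit a first class element and apply Lemma \ref{lem:lift}.

\subsection{Proof of Proposition \ref{prop:N1}}\label{app:N1}

Let $a$ be a basis vector of $\g$, and put $\epsilon=(-1)^{p(a)}$. By the definition of $\pi$ and the invariance of the form,
\begin{equation}\label{eq:ab1}
\pr{\bar a}{\bar b}=\epsilon\Big(\overline{[a,b]^\sharp}+([f,a]|b)+k\chi(a|b)\Big),
\qquad\epsilon\,([f,a]|b)=-(a|[f,b]).
\end{equation}
The operator $\ad f$ acts by $\te\mapsto U\mapsto\tf\mapsto0$. Using \eqref{eq:rules}, the identity $(D+\chi)\chi\cdot1=\lambda$ and the evenness of the form, we get
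\begin{align*}
\pr{\bar a}{\bar{\tf}}&=-\overline{[\tf,a]^\sharp}-k\chi(a|\tf),\\
\pr{\bar a}{D\bar U}&=-(D+\chi)\overline{[U,a]^\sharp}+\chi(a|\tf)+k\lambda(a|U),\\
\pr{\bar a}{\partial\bar{\te}}&=-(\lambda+\partial)\overline{[\te,a]^\sharp}-\lambda(a|U)-k\lambda\chi(a|\te).
\end{align*}
For the combination
\[
X_0=\bar{\tf}+kD\bar U+k^2\partial\bar{\te},
\]
the scalar terms telescope to $-k^3\lambda\chi(a|\te)$. This equals $2k^3\lambda\chi$ for $a=y^1_0=-\tf$, and it vanishes on the other basis vectors by \eqref{eq:t}. The remaining terms are listed in Lemma \ref{lem:action}(2).

Next put $s_i=[f,t_{2i}]$. Since $E^i=e^{2i}$ and $[f,E^i]=-i\,e^{2i-1}$, both $t_{2i}$ and $s_i$ are multiples of powers of $e$. By Lemma \ref{lem:powers}, the term $[a,b]^\sharp$ in \eqref{eq:ab1} vanishes when $b$ is one of them. Moreover $(a|s_i)=-\epsilon([f,a]|t_{2i})$ is $1$ for $a=x^i_1$ and $0$ for the other basis vectors.

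We obtain the following table, in which $x_r=x^i_r$ and $y_0=y^i_0$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
a&y_0&x_0&x_1&x_2\\ \hline
\pr{\bar a}{X_0}&-\bar x_0+2k^3\delta_{i,1}\lambda\chi&-2ik^2(\lambda+\partial)\bar y_0&-k(D+\chi)\bar y_0&\bar y_0\\
\pr{\bar a}{\bar s_i}&0&0&-k\chi&1\\
\pr{\bar a}{\bar t_{2i}}&0&k\chi&-1&0
\end{array}
\]
As $i$ varies, it contains every nonzero pairing of a basis vector with $X_0$, $\bar s_i$ or $\bar t_{2i}$. We use the last two rows to clear the last two columns, by setting
\begin{equation}\label{eq:X}
X=\bar{\tf}+kD\bar U+k^2\partial\bar{\te}-\sum_{i=1}^n\big(\check s_i\,\bar y^i_0+k\,\check t_{2i}\,D\bar y^i_0\big).
\end{equation}
Indeed, \eqref{eq:pairing} gives
\[
\pr{\bar x_2}X=\bar y_0-\bar y_0=0,\qquad
\pr{\bar x_1}X=-k(D+\chi)\bar y_0+k\chi\bar y_0+kD\bar y_0=0.
\]
So $X$ is first class. Since $U,\te\in[e,\g]$, we have $\pi(X)=\bar{\tf}$. By Lemma \ref{lem:lift}, the first two columns now give
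\begin{align*}
\{\w(\bar y_0)_\Lambda\,\w(\bar{\tf})\}_\WW&=-\w(\bar x_0)+2k^3\delta_{i,1}\lambda\chi,\\
\{\w(\bar x_0)_\Lambda\,\w(\bar{\tf})\}_\WW&=-k^2\big(2i(\lambda+\partial)+\chi D\big)\,\w(\bar y_0).
\end{align*}
The element $\w(\bar{\tf})$ is even. Hence skewsymmetry leaves the first right-hand side unchanged, and in the second it replaces $\lambda+\partial$ by $-\lambda$ and $\chi D$ by $-\chi D-\partial$. This proves the proposition.\qed

\subsection{Proof of Proposition \ref{prop:N0}}\label{app:N0}

Here
\begin{equation}\label{eq:ab0}
\pr ab=[a,b]^\natural+([F,a]|b)+k\lambda(a|b),\qquad([F,a]|b)=-(a|[F,b]).
\end{equation}
An element of $\g^E$ preserves $[E,\g]$ and is orthogonal to it. Therefore
\begin{equation}\label{eq:gE}
\pr ub=([F,u]|b)\qquad\text{for }u\in[E,\g],\ b\in\g^E.
\end{equation}

\subsubsection{Proof of (1)}
The element $U$ commutes with $E$ and $F$, so it is first class by \eqref{eq:gE}. Now apply Lemma \ref{lem:lift}, formula \eqref{eq:ab0} and skewsymmetry.

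\subsubsection{Proof of (2)}
Let $\{b_\alpha\}$ be our basis of $\g$, and define $b^\beta$ by $(b_\alpha|b^\beta)=\delta_{\alpha,\beta}$. The Sugawara element $\Omega=\frac12\sum_\alpha b^\alpha b_\alpha$ is $\g$-invariant, so $\{a_\lambda\Omega\}=k\lambda a$ for $a\in\g$. Since $[F,H]=F$ and $[F,E]=-2H$, we have
\begin{align*}
\pr a\Omega&=k\lambda\,a^\natural+k\lambda(a|F),\\
\pr a{\partial H}&=(\lambda+\partial)[a,H]^\natural-\lambda(a|F)+k\lambda^2(a|H),\\
\pr a{\partial^2E}&=2\lambda^2(a|H)+k\lambda^3(a|E).
\end{align*}
Put $Y=\Omega+k\partial H-\frac12k^2\partial^2E$. If $a$ has weight $\Delta$, then $[a,H]=(\Delta-1)a$, and so
\[
\pr aY=k\big(\Delta\lambda+(\Delta-1)\partial\big)a^\natural-\tfrac12k^3\lambda^3(a|E).
\]
This vanishes on $[E,\g]$, so $Y$ is first class.

It remains to compute $\pi(Y)=\pi(\Omega)$. The constant part is $\frac12(F|F)=0$ and the linear part is $F$. Since $\natural$ kills vectors of positive degree, the quadratic part comes from degree $0$ only. There $\g^F$ is spanned by $U$, which is orthogonal to $[E,\g]$ and has $(U|U)=-2$. Thus $\pi(Y)=F-\frac14U^2=\frac k2\pi(L)$, and (2) follows from Lemma \ref{lem:lift} and skewsymmetry.

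\subsubsection{Proof of (3)}
Since $[F,f]=0$ and $[F,e]=f$, formula \eqref{eq:ab0} gives
\[
\pr a{f+k\partial e}=[a,f]^\natural+k(\lambda+\partial)[a,e]^\natural+k^2\lambda^2(a|e).
\]
For $a=v_{j,r}$ with $r\ge2$, this equals $\delta_{r,2}[v_{j,2},f]$. For the same $a$, formulas \eqref{eq:gE} and \eqref{eq:t} give $\pr a{t_l}=-(v_{j,r-2}|t_l)=-\delta_{j,l}\delta_{r,2}$. Note that $[v_{l,2},f]=\pm v_{l,1}$ lies in $\g^F$. By \eqref{eq:pairing}, the element
\begin{equation}\label{eq:Z}
Z=f+k\partial e+\sum_{l=1}^{2n}\check t_l\,[v_{l,2},f]
\end{equation}
is therefore a first class lift of $f$.

Now take $a=v_{j,1}$. Then $[a,e]^\natural$, $[F,a]$ and $(a|t_l)$ vanish, and $(a|e)=2\delta_{j,2}$. Hence
\[
\pr{v_{j,1}}Z=[v_{j,1},f]+\sum_{l=1}^{2n}[v_{j,1},t_l]^\natural\,[v_{l,2},f]+2k^2\delta_{j,2}\lambda^2.
\]
Lemma \ref{lem:lift} and skewsymmetry give (3). For $j=2$ we have $v_{2,1}=f$, and only $l=1$ contributes to the sum, because $[f,t_l]$ has positive degree for $l>1$. With $t_1=-\frac12\te$ and $v_{1,2}=-\te$, the sum is $(-\frac12U)(-U)=\frac12U^2$. This is the stated value of $Q_2$.\qed

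\begin{thebibliography}{99}

\bibitem{BFOFW}
J.~Balog, L.~Feh\'er, L.~O'Raifeartaigh, P.~Forg\'acs, and A.~Wipf.
\newblock Toda theory and $W$-algebra from a gauged WZNW point of view.
\newblock {\em Ann. Physics}, 203:76--136, 1990.

\bibitem{CKLSS}
T.~Creutzig, V.~Kovalchuk, A.~R. Linshaw, A.~Song, and U.~R. Suh.
\newblock Universal $2$-parameter $\mathcal N=2$ supersymmetric $\mathcal W_\infty$-algebra.
\newblock arXiv:2604.20750, 2026.

\bibitem{DRS92}
F.~Delduc, E.~Ragoucy, and P.~Sorba.
\newblock Super-Toda theories and $W$-algebras from superspace Wess--Zumino--Witten models.
\newblock {\em Comm. Math. Phys.}, 146:403--426, 1992.

\bibitem{DSKV}
A.~De~Sole, V.~G. Kac, and D.~Valeri.
\newblock Structure of classical (finite and affine) $W$-algebras.
\newblock arXiv:1404.0715, 2014.

\bibitem{FOFR}
J.~M. Figueroa-O'Farrill and E.~Ramos.
\newblock Classical $N=2$ $W$-superalgebras and supersymmetric Gel'fand--Dickey brackets.
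\newblock {\em Nuclear Phys. B}, 368:361--376, 1992.

\bibitem{GSS}
N.~Genra, A.~Song, and U.~R. Suh.
\newblock Principal SUSY and nonSUSY $W$-algebras and their Zhu algebras.
\newblock Preprint, 2025.

\bibitem{GG}
F.~Gieres and S.~Gourmelen.
\newblock $d=2$, $N=2$ superconformally covariant operators and super $W$-algebras.
\newblock arXiv:solv-int/9708009, 1997.

\bibitem{GT}
F.~Gieres and S.~Theisen.
\newblock Classical $N=1$ and $N=2$ super $W$-algebras from a zero-curvature condition.
\newblock arXiv:hep-th/9304040, 1993.

\bibitem{HK07}
R.~Heluani and V.~G. Kac.
\newblock Supersymmetric vertex algebras.
\newblock {\em Comm. Math. Phys.}, 271:103--178, 2007.

\bibitem{Kac98}
V.~G. Kac.
\newblock {\em Vertex algebras for beginners}.
\newblock University Lecture Series 10, Amer. Math. Soc., second edition, 1998.

\bibitem{LSS}
G.~S. Lee, A.~Song, and U.~R. Suh.
\newblock Dirac reductions and classical $W$-algebras.
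\newblock arXiv:2206.10704, 2022.

\bibitem{Park}
M.~Park.
\newblock Classical $W$-algebras associated to Lie superalgebras.
\newblock Master's thesis, Seoul National University (as cited in \cite{RSS}).

\bibitem{Pol}
A.~M. Polyakov.
\newblock Gauge transformations and diffeomorphisms.
\newblock {\em Internat. J. Modern Phys. A}, 5:833--842, 1990.

\bibitem{RSS96}
E.~Ragoucy, A.~Sevrin, and P.~Sorba.
\newblock Strings from $N=2$ gauged Wess--Zumino--Witten models.
\newblock {\em Comm. Math. Phys.}, 181:91--129, 1996.

\bibitem{RSS}
E.~Ragoucy, A.~Song, and U.~R. Suh.
\newblock $N=2$ supersymmetric structures on classical $W$-algebras.
\newblock arXiv:2305.08087, 2023.

\bibitem{Suh20}
U.~R. Suh.
\newblock Structures of (supersymmetric) classical $W$-algebras.
\newblock {\em J. Math. Phys.}, 61:111701, 2020.

\end{thebibliography}

\end{document}
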